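\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=2.1cm,bottom=2.1cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage{enumitem,booktabs,array,microtype,float}
\usepackage[unicode,hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\allowdisplaybreaks[2]
\title{The coupon collector's problem with group drawings of arbitrary size
and the cost of one extra coupon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A collector of $a$ coupons receives independent random sets of $s$ coupons
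from a distribution that we are free to choose. The minimum expected
collection time $M$ and the maximum probability $\alpha_{\max}$ of finishing
within $k$ draws are known when $s$ or $b=a-s$ divides $a$ or equals~$2$.
We treat arbitrary parameters. With $\rho=a/s$, we prove that $M$ lies
within an absolute constant of $\rho H_\rho$, where $H_\rho$ is the harmonic
number, and we determine $1-\alpha_{\max}$ up to an absolute constant factor
for all $a$, $s$, and $k$.

We then show that $M$ jumps at every integer ratio. For $a=qs$ its value is
$qH_q$. One more coupon raises it by at least an absolute constant, however
large $s$ is. If $a=qs+r$ with $r\ge1$ and $r/s\to0$, the increase is at most
one draw in the limit. It is exactly one draw for $q=2$ and at least
$1-O(q^{-c})$ in general. For $q=2$ we also prove that $\alpha_{\max}$ tends
to $1-2^{2-k}$ for every $k\ge2$. The distributions that achieve these bounds
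come from a linear order on the drawn sets. They show that disjoint blocks
together with one small component, which are optimal for $s=2$, are not
optimal in general: the number of coupons outside the blocks of an optimal
support cannot be bounded by any fixed multiple of $s$.
\end{abstract}

\section{Introduction}\label{intro:section}

In the coupon collector's problem with group drawings there are $a$ coupons,
and each draw yields $s$ of them, where $1\le s<a$. The drawn sets
$D_1,D_2,\ldots$ are independent and have a common distribution $y$. The
problem is to choose $y$ so that the collection is completed as early as
possible.

Let $b=a-s$, and let $T_y$ be the least $k$ with $D_1\cup\dots\cup D_k=[a]$.
In the notation of Zderzhikov and Shabanov~\cite{ZS}, the two objectives are
\begin{equation}\label{intro:objectives}
 \alpha_{\max}(a,b,k)\coloneqq\max_y\Phi_k(y),\qquad
 M(a,b)\coloneqq\min_y\E T_y,\qquad\text{where }
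 \Phi_k(y)\coloneqq\P(T_y\le k).
\end{equation}
Both extrema are attained~\cite[Proposition~2.1]{ZS}. The missing sets
$A_j=[a]\setminus D_j$ can also be read as the color sets of the vertices of
a hypergraph. Then $\alpha_{\max}(a,b,k)$ is the largest probability that an
independent $(a:b)$-coloring cuts an edge of size $k$.

Throughout, $\rho=a/s$. For real $v\ge0$ put
\[
 H_v=\sum_{j\ge1}\Bigl(\frac1j-\frac1{j+v}\Bigr)
 =\int_0^\infty\bigl(1-(1-e^{-\lambda})^v\bigr)\,d\lambda,
\]
which is the usual harmonic number when $v$ is an integer. Let $S_q(k)$ be
the probability that $k$ independent uniform choices from $q$ colors show
every color. Thus $\sum_{k\ge0}(1-S_q(k))=qH_q$. Logarithms are natural
unless a base is shown.

\subsection{Previous work}

Zderzhikov and Shabanov~\cite{ZS} solved both problems when $s$ or $b$
divides $a$ and when $s$ or $b$ equals~$2$. For $a=qs$ they proved that it is
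best to draw uniformly from the blocks of a partition, so that
\begin{equation}\label{intro:divisible}
 \alpha_{\max}(qs,qs-s,k)=S_q(k),\qquad M(qs,qs-s)=qH_q.
\end{equation}
The case $q=2$ is due to Fang and Chang~\cite{FC}. For $s=2$ and odd $a$,
Zderzhikov and Shabanov confirmed the conjecture of Caron, Hlynka, and
McDonald~\cite{CHM} that the optimal support consists of disjoint edges and
one triangle. For $a=7$ and $s=3$, a conjecture of
Schilling~\cite[Conjecture~6.2.2]{Schilling}, as discussed
in~\cite[Section~8]{ZS}, predicts one block and a component on four coupons.
These cases suggest that for $a=qs+r$ one should use $q-1$ disjoint blocks
and treat the other $s+r$ coupons separately.

Much less is known for general parameters. Berend and Sher~\cite{BS} showed
that the uniform distribution on all $s$-sets is not optimal for
$2\le s\le a-2$. One of their competitors covers the coupons by
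$\lceil\rho\rceil$ sets. Together with~\eqref{intro:divisible} and
monotonicity in $a$, this gives
\[
 \lfloor\rho\rfloor H_{\lfloor\rho\rfloor}\le M(a,b)\le
 \lceil\rho\rceil H_{\lceil\rho\rceil}.
\]
When $s\nmid a$, the two sides differ by about $\log\rho$ draws. For the
collection probability, a result of Shabanov and Shaikheeva~\cite{SS}
(see~\cite[Lemma~4.2]{ZS}) and the Motzkin--Straus theorem~\cite{MS} give
\begin{equation}\label{intro:known}
 1-\alpha_{\max}(a,b,k)\ge\Bigl(\frac ba\Bigr)^{k-1},\qquad
 1-\alpha_{\max}(a,b,2)=\frac1{\lfloor a/b\rfloor}.
\end{equation}

The case $q=2$, $k=3$ of our results is related to a Tur\'an problem.
DeBiasio and Jiang~\cite{DJ} proved that a family of $3$-graphs called rings
has Tur\'an density $1/2$; see also Conlon and Sch\"ulke~\cite{CS}. If
$a>2s$, the triples of $s$-sets that cover $[a]$ contain no ring, so the
bound $\alpha_{\max}(a,b,3)\le1/2$ can be deduced from their theorem. Their
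extremal $3$-graph has ordered vertices of two colors, and a triple is an
edge when its two lower vertices have different colors. Our construction
realizes this pattern by covering sets and extends it to all $q$ and $k$.

\subsection{Main results and outline}

We solve the general problem up to absolute constants and then determine what
happens just above an integer ratio. Table~\ref{intro:table} lists the
results on the expected collection time.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}l@{\hspace{2em}}l@{\hspace{2em}}c@{}}
\toprule
Case & Result & Section\\
\midrule
all $a,s$ & $M\ge2+\rho/\lfloor a/b\rfloor$ & \ref{mis:section}\\
all $a,s$ & $\rho H_\rho\le M\le\rho H_\rho+C$ & \ref{all:section}\\
$qs<a\le(q+1)s$ & $M\ge\rho H_q+1-Cq^{-c}$ and $M\ge qH_q+c$
 & \ref{ext:section}\\
$a=qs+r$, $r/s\to0$ & $M\le qH_q+1+o(1)$ & \ref{ext:section}\\
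$a=2s+r$, $r/s\to0$ & $M\to4$ & \ref{ext:section}\\
\bottomrule
\end{tabular}
\caption{Bounds on $M=M(a,b)$. Here $q\ge2$ and $r\ge1$ are integers, $q$ is
fixed in the limit $r/s\to0$, and $c,C$ are absolute positive constants.}
\label{intro:table}
\end{table}

\paragraph{Arbitrary parameters.}
Theorem~\ref{all:main} determines $M(a,b)$ within a bounded number of draws.
It also shows that, with absolute implied constants,
\[
 1-\alpha_{\max}(a,b,k)\asymp
 \min\Bigl\{1,\ \frac{a}{\min\{b,s\}}\Bigl(\frac ba\Bigr)^k\Bigr\}
 \qquad(1\le b<a,\ k\ge1).
\]
Theorem~\ref{mis:main} gives the inequality
\begin{equation}\label{intro:geometric}
 1-\alpha_{\max}(a,b,k)\ge\frac1{\lfloor a/b\rfloor}\Bigl(\frac ba\Bigr)^{k-2}
 \qquad(k\ge2),
\end{equation}
which contains both lower bounds in~\eqref{intro:known}.

\paragraph{The cost of one extra coupon.}
Let $a=qs+1$ with $s$ very large. One might expect $M$ to be close to $qH_q$,
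since the extra coupon is a negligible part of the collection. This is false.
Theorems~\ref{ext:upper} and~\ref{ext:lower} give
\begin{equation}\label{intro:jump}
 qH_q+1-\eps_q\le\liminf_{r/s\to0}M(a,b)\le\limsup_{r/s\to0}M(a,b)\le qH_q+1
 \qquad(a=qs+r,\ r\ge1),
\end{equation}
where $\eps_2=0$, $\sup_q\eps_q<1$, and $\eps_q=O(q^{-c})$. Thus the extra
coupon costs one draw, exactly for $q=2$ and asymptotically for large $q$.
We do not prove that $\eps_q=0$ for $q\ge3$. For $q=2$,
inequality~\eqref{intro:geometric} is sharp in the limit for all $k$ at once.

\paragraph{Components of an optimal support.}
Call a set of positive probability an \emph{isolated block} if it meets no
other set of positive probability. For every $q\ge2$ and small $r/s$, a
distribution with $q-1$ isolated blocks is optimal for neither criterion.
If $q$ is large, a minimizer of the expected time cannot even have $q-m$
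isolated blocks, where $m$ is any fixed number
(Theorem~\ref{ext:components}). So the general problem cannot be reduced to
bounded ratios $a/s$ by splitting off blocks.

\paragraph{Main ideas of the proofs.}
At an optimum, the collection probability does not change when one draw is
replaced by any fixed set from the support. For~\eqref{intro:geometric} we
allow weighted coupons and take a smallest counterexample. By the minimax
theorem, its support carries a second distribution that misses every coupon
with probability at least $b/a$. We use it for the last draw.

For the general upper bounds we split a part of the coupons into classes of
geometrically decreasing sizes. Randomized rounding gives a union of classes
of the permitted size. Small classes are drawn slightly more often, so that
their contributions form a convergent series.

For the upper bound in~\eqref{intro:jump}, every drawn set has a color and a
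level. It omits a small piece of the block of its color and contains all the
pieces omitted at lower levels. The highest draw then fills the holes left by
the others, and it is the only draw lost.

For the lower bound we again have to lose one draw. We choose $q$ coupons
that are rarely drawn and sufficiently different from one another. Since
$a>qs$, their probabilities add up to less than one, so some set of the
support contains none of them. We show that receiving this set leaves a
problem almost as hard as collecting $q$ disjoint blocks. Removing mass from
such sets continuously turns this into a delay of one draw.

\section{The Poisson model and a product bound}\label{pre:section}

We call the $s$-subsets of $[a]$ \emph{types}. An \emph{intensity} is a vector
$y$ of nonnegative weights on the types, with arbitrary total mass $|y|$. For
a family $E$ of types write $y(E)=\sum_{G\in E}y_G$. Let $E_i$ be the family
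of types containing coupon $i$, and put
\[
 p_i=y(E_i),\qquad \lambda=\frac{|y|}{\rho}=\frac1a\sum_{i=1}^ap_i .
\]
In the \emph{Poisson model}, each type $G$ is \emph{present} with probability
$1-e^{-y_G}$, independently of the others. A family is \emph{occupied} if it
has a present member and \emph{vacant} otherwise. A coupon $i$ is covered if
$E_i$ is occupied. Let $\Psi(y)$ be the probability that all coupons are
covered. For a type $D$, let $\Psi^D(y)$ be the probability that all coupons
outside $D$ are covered.

If $y$ is a distribution and the draws occur at the points of a Poisson
process of rate one, then $\Psi(ty)$ is the probability of finishing by time
$t$. The mean gap between draws is one, so
\begin{equation}\label{pre:mean}
 \E T_y=\sum_{k\ge0}\bigl(1-\Phi_k(y)\bigr)
 =\int_0^\infty\bigl(1-\Psi(ty)\bigr)\,dt.
\end{equation}

\begin{proposition}[Product bound]\label{pre:finner}
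Let $U\subseteq[a]$ be nonempty, and suppose that the average of $p_i$ over
$i\in U$ is at most $\lambda$. Then $U$ is covered with probability at most
$(1-e^{-\lambda})^{|U|/s}$. In particular, $\Psi(y)\le(1-e^{-\lambda})^\rho$.
\end{proposition}

\begin{proof}
Finner's inequality~\cite{Finner} states that
$\E\prod_if_i\le\prod_i(\E f_i^s)^{1/s}$ whenever the $f_i$ are nonnegative
functions of independent variables and each variable enters at most $s$ of
them. Applied to the indicators that the coupons of $U$ are covered, it gives
the bound $\prod_{i\in U}(1-e^{-p_i})^{1/s}$. The function $\log(1-e^{-p})$ is
increasing and concave, so Jensen's inequality completes the proof.
\end{proof}

In constructions we allow sets of size less than $s$, since enlarging them can
only help the collector.

\section{Missing sets of arbitrary size}\label{mis:section}

\begin{theorem}[Probability of a nonempty intersection]\label{mis:main}
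For all $1\le b<a$ and $k\ge2$,
\begin{equation}\label{mis:bound}
 1-\alpha_{\max}(a,b,k)\ge\frac1{\lfloor a/b\rfloor}\Bigl(\frac ba\Bigr)^{k-2},
 \qquad M(a,b)\ge2+\frac{\rho}{\lfloor a/b\rfloor}.
\end{equation}
In particular, if $a>2s$, then $\alpha_{\max}(a,b,k)\le1-2^{2-k}$ and
$M(a,b)>4$.
\end{theorem}

\begin{proof}
Put $\beta=b/a$. A \emph{system} is a finite family $(A_v)_{v\in V}$ of subsets
of a finite set $I$ for which there is a probability measure $w$ on $I$ with
$w(A_v)\ge\beta$ for all $v$. For a distribution $x$ on $V$, let $F_k(x)$ be the
probability that $k$ sets chosen independently according to $x$ have a common
element. We prove by induction on $k$ that in every system
\begin{equation}\label{mis:claim}
 F_k(x)\ge\beta^{k-2}/\lfloor1/\beta\rfloor .
\end{equation}
The $b$-subsets of $[a]$ form a system, so this gives the first inequality
in~\eqref{mis:bound}.

By the Motzkin--Straus theorem~\cite{MS}, two independent, identically
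distributed vertices of a graph with clique number $\omega$ are adjacent with
probability at most $1-1/\omega$. At most $\lfloor1/\beta\rfloor$ sets of a
system are pairwise disjoint. This proves~\eqref{mis:claim} for $k=2$.

Let $k\ge3$. Take a counterexample with $|V|+|I|$ as small as possible, and
choose $x$ to minimize $F_k$ in this system. Every $x_v$ is positive, since
otherwise $v$ could be deleted. Hence the partial derivatives of the
homogeneous polynomial $F_k$ at $x$ are all equal, and by Euler's identity they
equal $kF_k(x)$. If $R$ is the intersection of $k-1$ independent sets with
distribution $x$, this says that
\begin{equation}\label{mis:lagrange}
 \P(A_v\cap R\ne\varnothing)=F_k(x)\qquad(v\in V).
\end{equation}

We claim that some distribution $\nu$ on $V$ satisfies
\begin{equation}\label{mis:nu}
 \nu\{v:i\in A_v\}\ge\beta\qquad(i\in I).
\end{equation}
If not, the minimax theorem gives a probability measure $w'$ on $I$ with
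$w'(A_v)<\beta$ for all $v$. Then $w'\ne w$, so
$\theta=\min\{w_i/w'_i:w'_i>0\}$ is less than one. The probability measure
$(w-\theta w')/(1-\theta)$ gives weight at least $\beta$ to every $A_v$ and
vanishes at some element. Deleting this element leaves a system and does not
increase $F_k(x)$. This contradicts minimality and proves the claim.

Average~\eqref{mis:lagrange} over $v$ with weights $\nu_v$. For each nonempty
value of $R$, inequality~\eqref{mis:nu} shows that $A_v$ meets $R$ with
$\nu$-probability at least $\beta$. Therefore $F_k(x)\ge\beta F_{k-1}(x)$, and
the induction hypothesis shows that $x$ is not a counterexample.

Summing~\eqref{mis:claim} over $k\ge2$ and using $\Phi_0=\Phi_1=0$ and
$1/(1-\beta)=\rho$ gives the bound on $M(a,b)$. If $a>2s$, then $\beta>1/2$,
$\lfloor a/b\rfloor=1$, and $\rho>2$.
\end{proof}

\section{Two-sided bounds for arbitrary \texorpdfstring{$a$ and $s$}{a and s}}
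\label{all:section}

\begin{theorem}[Both criteria up to absolute constants]\label{all:main}
There is an absolute constant $C$ with the following property. Let $1\le s<a$,
$k\ge1$, and $\kappa=a/\min\{b,s\}$. Then
\begin{gather}
 \frac13\min\Bigl\{1,\ \kappa\Bigl(\frac ba\Bigr)^k\Bigr\}
 \le1-\alpha_{\max}(a,b,k)\le(\kappa+C)\Bigl(\frac ba\Bigr)^k,
 \label{all:probability}\\
 \rho H_\rho\le M(a,b)\le\rho H_\rho+C.\label{all:mean}
\end{gather}
\end{theorem}

Both upper bounds use the same construction.

\subsection{Classes of geometrically decreasing sizes}

\begin{lemma}[Randomized rounding]\label{all:dyadic}
Let $n,h$ be positive integers with $1/3\le h/n\le2/3$, and let
$0<\eta\le1/100$. One can partition an $n$-set into classes, give each class an
integer depth $j\ge0$, and choose a random union of classes of size at most $h$
so that the following hold. There are at most nine classes of each depth, and
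a class of depth $j$ is chosen with probability at least $h/n+\eta(j-6)$.
\end{lemma}

\begin{proof}
Put $d=\max\{1,\lfloor\eta n\rfloor\}$. Split the set into $N=\lceil n/d\rceil$
cells of size at most $d$, and let $K=\lfloor h/d\rfloor$. Any $K$ cells contain
at most $h$ elements. If $d=1$, then $N=n<2/\eta$ and $K=h$. Otherwise
$\eta n/2\le d\le\eta n$ and $K/N\ge(h-d)/(n+d)$. In both cases
\[
 N\le\frac3\eta,\qquad \frac hn-2\eta\le\frac KN\le\frac hn .
\]
Write
\[
 N=\sum_{j=0}^Jm_j2^{J-j},\qquad 1\le m_0\le9,\qquad
 m_j\in\{8,9\}\quad(1\le j\le J).
\]
Such a representation is found by subtracting $8$ or $9$, according to parity,
and halving, until the number is at most $9$. Group the cells into $m_j$
classes of $2^{J-j}$ cells for each $j$, and give these classes depth~$j$.

If $J\ge1$, then $N\ge5\cdot2^J$. Hence in all cases the mean depth
$\bar\jmath=N^{-1}\sum_jjm_j2^{J-j}$ is at most $4$, and
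$\eta J\le\eta\log_2(1/\eta)<1/12$. The numbers
$\pi_j=K/N+\eta(j-\bar\jmath)$ therefore satisfy
\[
 \frac14\le\pi_j\le\frac34,\qquad \pi_j\ge\frac hn+\eta(j-6),\qquad
 \sum_{j=0}^Jm_j2^{J-j}\pi_j=K .
\]

Start with $\Delta_{-1}=0$. For $j=0,\ldots,J$ put $v_j=m_j\pi_j+2\Delta_{j-1}$.
Round $v_j$ up or down at random to an integer $X_j$ with conditional mean
$v_j$, and put $\Delta_j=v_j-X_j$. Then $|\Delta_j|<1$ and $\E\Delta_j=0$.
Clearly $0\le v_0\le m_0$. For $j\ge1$, both $m_j\pi_j$ and $m_j(1-\pi_j)$ are at
least $2$, so $0\le v_j\le m_j$ as well. We can therefore choose $X_j$ classes
of depth $j$ uniformly at random. Each of them is chosen with probability
$\E X_j/m_j=\pi_j$. Finally, $\Delta_J=K-\sum_j2^{J-j}X_j$ is an integer of
absolute value less than one. Thus exactly $K$ cells are chosen.
\end{proof}

\subsection{Probability of complete collection}

\begin{proof}[Proof of~\eqref{all:probability}]
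Put $\beta=b/a$. For the upper bound we distinguish three cases.
\begin{enumerate}
\item If $1/3\le s/a\le2/3$, draw the random set of Lemma~\ref{all:dyadic} with
$n=a$, $h=s$, and $\eta=1/(100k)$.
\item If $s<a/3$, split the coupons into $\lfloor\rho\rfloor-2$ blocks of size $s$
and a remainder of size $n\in[2s,3s)$. Draw each block with probability $s/a$.
With probability $n/a$, draw the random subset of the remainder given by the
lemma with $h=s$ and $\eta=\rho/(100k)$. Here we may assume $k\ge\rho$, since
otherwise $\beta^k\ge8/27$ and the bound is trivial.
\item If $b<a/3$, split the coupons into blocks of size $b$ and a remainder of
size $n\in[2b,3b)$. Draw the complement of each block with probability $b/a$.
With probability $n/a$, draw all the blocks together with the random subset of
the remainder given by the lemma with $h=n-b$ and $\eta=1/(100k)$.
\end{enumerate}
In each case there are at most $\kappa$ blocks, and a draw misses a given block
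with probability $\beta$. It misses a class of depth $j$ with probability at most
\[
 \beta\Bigl(1-\frac{\xi(j-6)}{100k}\Bigr),
\]
where $\xi$ equals $1/\beta$, $n/(s\beta)$, and $n/b$ in the three cases. Since
$1\le\xi\le5$, the union bound gives
\[
 1-\Phi_k\le\beta^k\Bigl(\kappa+9\sum_{j\ge0}e^{-\xi(j-6)/100}\Bigr)
 \le(\kappa+C)\beta^k .
\]

If $b\le s$, then $\kappa\beta^k=\beta^{k-1}$. The lower bound then follows from
Theorem~\ref{mis:main} for $k\ge2$ and is trivial for $k=1$. Suppose that $s<b$,
so that $\kappa=\rho$, and let $y$ be any distribution. We may assume that all
$p_i$ are positive. Let $X$ be the number of coupons missing after $k$ draws. Put
$f_i=(1-p_i)^k$ and $p_{ij}=y(E_i\cap E_j)$. If $p_i\le p_j$, convexity of
$v\mapsto\max\{0,1-p_i-p_j+v\}^k$ on $[0,p_i]$ gives
\[
 \P(i\text{ and }j\text{ are missing})=(1-p_i-p_j+p_{ij})^k
 \le f_if_j+\frac{p_{ij}}{p_i}f_i .
\]
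Since $\sum_jp_{ij}=sp_i$, it follows that $\E X^2\le(\E X)^2+2s\E X$. Also
$\E X\ge a\beta^k$ by Jensen's inequality. Hence
\[
 \P(X>0)\ge\frac{(\E X)^2}{\E X^2}\ge\frac{\rho\beta^k}{\rho\beta^k+2}
 \ge\frac13\min\{1,\rho\beta^k\}.\qedhere
\]
\end{proof}

\subsection{Expected collection time}

\begin{proof}[Proof of~\eqref{all:mean}]
The lower bound follows by inserting Proposition~\ref{pre:finner}
into~\eqref{pre:mean}. If $\rho\le3$, three sets cover $[a]$, so
$M(a,b)\le3H_3$.

Let $\rho>3$. Use construction~(ii) above with $\eta=1/(100\log\rho)$, and let the
draws occur in Poisson time. There are $m=\lfloor\rho\rfloor-2\ge\rho/4$ blocks.
The time $\tau$ at which all of them have appeared is a sum of independent
exponential variables with rates $l/\rho$, $1\le l\le m$. Thus
$\E\tau=\rho H_m\le\rho H_\rho$.

A class of depth $j$ first appears at an exponential time $\tau'$ independent of
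$\tau$. Write its rate as $\theta/\rho$. Since $2\le n/s<3$, we have
$1/2\le1+\eta(2j-18)\le\theta\le3$. Therefore
\[
 \E\max\{\tau'-\tau,0\}=\frac\rho\theta\,\E e^{-\theta\tau/\rho}
 =\frac\rho\theta\prod_{l=1}^m\frac{l}{l+\theta}
 =O(\rho^{1-\theta})=O(e^{-j/50}),
\]
with absolute implied constants. The collection time exceeds $\tau$ by at most
the sum of $\max\{\tau'-\tau,0\}$ over all classes. There are at most nine
classes of each depth, so this sum has bounded expectation.
\end{proof}

\section{Drawn sets when \texorpdfstring{$a=qs+r$}{a=qs+r}}\label{ext:section}

Throughout this section $a=qs+r$, where $q\ge2$ and $1\le r\le s$ are integers.
Thus $q<\rho\le q+1$. The number $q$ is fixed in every limit $r/s\to0$.

\begin{theorem}[One extra draw suffices]\label{ext:upper}
If $n\ge2$ is an integer and $s\ge rq^n$, there is a distribution $y$ such that
\begin{equation}\label{ext:shift}
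 \Phi_k(y)\ge\Bigl(1-\frac1n\Bigr)^kS_q(k-1)\qquad\text{for all }k\ge1.
\end{equation}
Moreover, $\limsup_{r/s\to0}M(a,b)\le qH_q+1$. For $q=2$ and every $k\ge2$,
\begin{equation}\label{ext:two}
 \lim_{r/s\to0}\alpha_{\max}(2s+r,s+r,k)=1-2^{2-k},\qquad
 \lim_{r/s\to0}M(2s+r,s+r)=4.
\end{equation}
\end{theorem}

\begin{theorem}[The cost of the extra coupons]\label{ext:lower}
There are absolute constants $c,C>0$ such that, for all $q$, $s$, and $r$,
\begin{equation}\label{ext:lowerbounds}
 M(a,b)\ge\rho H_q+1-Cq^{-c}\qquad\text{and}\qquad M(a,b)\ge qH_q+c.
\end{equation}
\end{theorem}

The expression $\rho H_q+1$ cannot be increased at either end of the interval
$q<\rho\le q+1$. At the left end this follows from Theorem~\ref{ext:upper}. At
the right end the expression equals the exact value $(q+1)H_{q+1}$.

\subsection{Colors and levels}

\begin{proof}[Proof of Theorem~\ref{ext:upper}]
Partition $[a]$ into parts $B_1,\ldots,B_q$ with $s\le|B_j|\le s+r$. In each $B_j$
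choose disjoint pieces $U_{j,1},\ldots,U_{j,n}$ with $|U_{j,\ell}|=rq^{\ell-1}$.
They fit because $s\ge rq^n$. The set of \emph{color} $j$ and \emph{level} $\ell$
is
\[
 D_{j,\ell}=(B_j\setminus U_{j,\ell})\cup
 \bigcup_{j'\ne j}\ \bigcup_{\ell'<\ell}U_{j',\ell'} .
\]
Its size is at most
\[
 s+r-rq^{\ell-1}+(q-1)r\,\frac{q^{\ell-1}-1}{q-1}=s.
\]
Draw these $qn$ sets with equal probabilities, so that color and level are
independent and uniform.

Every set of level greater than $\ell$ contains $U_{j,\ell}$, whether or not its
color is $j$. Hence $B_j$ is covered as soon as some draw of color $j$ lies below
the highest level drawn. Among $k$ draws, the highest level occurs only once with
probability
\[
 \sum_{\ell=1}^n\frac kn\Bigl(\frac{\ell-1}n\Bigr)^{k-1}
 \ge\int_0^{1-1/n}kv^{k-1}\,dv=\Bigl(1-\frac1n\Bigr)^k .
\]
Given this event, the other $k-1$ draws show all colors with probability
$S_q(k-1)$, and then the collection is complete. This proves~\eqref{ext:shift}.

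In particular, $\Phi_{q+1}(y)\ge\theta\coloneqq2^{-q-1}q!/q^q$. Splitting the draws
into groups of $q+1$ gives $1-\Phi_k(y)\le(1-\theta)^{\lfloor k/(q+1)\rfloor}$,
uniformly in $n$. When $r/s\to0$ we can let $n\to\infty$, and dominated
convergence gives
\[
 \limsup\E T_y\le1+\sum_{k\ge1}\bigl(1-S_q(k-1)\bigr)=1+qH_q .
\]
For $q=2$ and $k\ge2$ we have $S_2(k-1)=1-2^{2-k}$. Theorem~\ref{mis:main}
supplies the matching bounds in~\eqref{ext:two}.
\end{proof}

\subsection{A type whose complement is hard to collect}

We now work in the Poisson model. The next proposition is the main step in the
proof of Theorem~\ref{ext:lower}. The complement of a type may have only
$(q-1)s+1$ coupons, so its size accounts for only about $q-1$ factors in the
product bound. The proposition provides almost $q$.

\begin{proposition}[Choice of a type]\label{ext:type}
There are absolute constants $c_1,C_1>0$ with the following property. Put
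$\eps(\lambda)=\min\{1,C_1e^{-c_1\lambda}\}$. For every nonzero intensity $y$
there is a type $D$ with $y_D>0$ and
\begin{equation}\label{ext:typebound}
 \Psi^D(y)\le(1-e^{-\lambda})^{q-\eps(\lambda)},\qquad \lambda=|y|/\rho .
\end{equation}
\end{proposition}

Fix $y$ and write $t=|y|$. Number the coupons so that $p_1\le\dots\le p_a$, and put
\[
 P_j=p_{(j-1)s+1},\quad z_j=1-e^{-P_j}\quad(1\le j\le q),\qquad
 \Pi_m=\prod_{j=m+1}^qz_j ,
\]
where $\Pi_m=1$ for $m\ge q$. The $qs$ smallest numbers $p_i$ have average at most
$\lambda$. Using $\rho>q$ and Jensen's inequality, we obtain
\begin{equation}\label{ext:sum}
 \sum_{j=1}^qP_j\le\frac1s\sum_{i=1}^{qs}p_i\le q\lambda<t,\qquad
 \Pi_0\le(1-e^{-\lambda})^q .
\end{equation}

An \emph{inspection} examines types one at a time to see whether they are present.
The choice of the next type and the decision to stop may depend on the earlier
answers. Given the outcome of an inspection, the unexamined types are still
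independent and have their original probabilities. To \emph{search} a family means
to examine its unexamined members in some order, stopping at the first present
one. The following lemma is a conditional Poisson form of the argument with the
least uncovered coupon in~\cite[Section~5.1]{ZS}.

\begin{lemma}[Continuing an inspection]\label{ext:continue}
Let $D$ be any type and let $m\ge1$. Given an outcome of an inspection in which at
most $m-1$ present types were found, the conditional probability that
$[a]\setminus D$ is covered is at most $\Pi_m$.
\end{lemma}

\begin{proof}
We use downward induction on $m$. There is nothing to prove for $m\ge q$. If $m<q$,
then $D$ and the types found contain at most $ms$ coupons. The least coupon $i$
outside them satisfies $i\le ms+1$, so $p_i\le P_{m+1}$. Continue the inspection by
searching $E_i$. The search succeeds with probability at most $z_{m+1}$, and if it
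fails, then $i$ is not covered. If it succeeds, at most $m$ present types have been
found, and the induction hypothesis applies. This gives the bound
$z_{m+1}\Pi_{m+1}=\Pi_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ext:type}]
We first obtain the exponent $q-1$ for every $\lambda$. Since
\[
 \sum_Dy_D\sum_{i\in D}p_i=\sum_{i=1}^ap_i^2\ge a\lambda^2=ts\lambda,
\]
some $D$ with $y_D>0$ satisfies $\sum_{i\in D}p_i\ge s\lambda$. The average of $p_i$
outside $D$ is then at most $\lambda$, and Proposition~\ref{pre:finner} gives
$\Psi^D(y)\le(1-e^{-\lambda})^{q-1}$.

From now on let $\lambda\ge\lambda_0$, where $\lambda_0$ is a sufficiently large
absolute constant. Put
\[
 u=e^{-\lambda},\qquad c_1=10^{-8},\qquad \Lambda=c_1\lambda .
\]
We shall find a type $D$ with $y_D>0$ and
\begin{equation}\label{ext:goal}
 \Psi^D(y)\le(1-u)^q\bigl(1+105e^{-\Lambda}u\bigr).
\end{equation}
Since $1+\theta u\le(1-u)^{-\theta}$ for $\theta\ge0$, this
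proves~\eqref{ext:typebound} with $C_1=\max\{105,e^{c_1\lambda_0}\}$.

\paragraph{Step 1: unequal intensities.}
As $p_1\le\lambda<t$, some type $D$ with $y_D>0$ omits coupon~$1$. Searching $E_1$ and
applying Lemma~\ref{ext:continue} gives $\Psi^D(y)\le z_1\Pi_2$. We may therefore
assume that $z_1\Pi_2>(1-u)^q$. We show that all $P_j$ are then close to $\lambda$.

The function $\varphi(p)=-\log(1-e^{-p})=\sum_{n\ge1}e^{-np}/n$ is decreasing and
convex. Let
\[
 \Gamma(p)=\varphi(p)-\varphi(\lambda)-\varphi'(\lambda)(p-\lambda)\ge0 .
\]
By~\eqref{ext:sum} and our assumption,
\begin{equation}\label{ext:gamma}
 \sum_{j=1}^q\Gamma(P_j)\le\sum_{j=1}^q\varphi(P_j)-q\varphi(\lambda)<\varphi(P_2).
\end{equation}
Suppose that $P_2=\lambda-h$ with $h\ge2$. Then $\Gamma(P_1)\ge\Gamma(P_2)$, so
$2\Gamma(P_2)<\varphi(P_2)$. Since
$\varphi(\lambda)\le|\varphi'(\lambda)|=u/(1-u)$, this yields
\[
 ue^h\le\varphi(P_2)<2\varphi(\lambda)+2h|\varphi'(\lambda)|
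 \le\frac{2(1+h)u}{1-u},
\]
which is false for $h\ge2$ and $u\le1/6$. Hence $P_2>\lambda-2$ and
$\varphi(P_2)<8u$.

The function $\varphi(p)-e^{-p}$ is convex, so $\Gamma(\lambda+h)\ge u(e^{-h}-1+h)$.
Now~\eqref{ext:gamma} shows that $-3<P_j-\lambda<9$ for every $j$. Call the coupons
$1,\ldots,(q-1)s+1$ \emph{light}. Their intensities lie between $P_1$ and $P_q$, so
\begin{equation}\label{ext:light}
 \lambda-3<p_i<\lambda+9\quad(i\text{ light}),\qquad
 \frac1{z_j}-1=\frac{e^{-P_j}}{z_j}\le21u\quad(1\le j\le q).
\end{equation}

\paragraph{Step 2: many coupons that are usually drawn together.}
For light coupons $i$ and $v$, say that $v$ is \emph{tied to} $i$ if
$y(E_i\setminus E_v)\le2\Lambda$. Every light coupon is tied to itself. Suppose that
$s+1$ distinct coupons $v_1,\ldots,v_{s+1}$ are tied to the same $i$.

No type contains all of them. Partition $E_i$ into families $Q_1,\ldots,Q_{s+1}$,
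where $Q_j$ consists of the types in $E_i$ that contain $v_1,\ldots,v_{j-1}$ but not
$v_j$. The masses $\mu_j=y(Q_j)$ satisfy $\mu_j\le2\Lambda$ and $\sum_j\mu_j=p_i$. A
type chosen according to $y/t$ contains a given $v_j$ with probability at most
$(\lambda+9)/(2\lambda)\le2/3$. Hence there is a type $D$ with $y_D>0$ and
\[
 \sum_{j:\,v_j\notin D}\mu_j\ge\frac{p_i}3 .
\]

Search $E_i$ in the order $Q_{s+1},Q_s,\ldots,Q_1$. If a present type is found in
$Q_j$ and $v_j\notin D$, then search $E_{v_j}$. This inspection finds at most two
present types. Since $Q_l\subseteq E_{v_j}$ for $l>j$, the first search stops in
$Q_j$ and the second fails precisely when $Q_j$ is occupied and $E_{v_j}$ is vacant.
These two families are disjoint. By~\eqref{ext:light} and the inequality
$1-e^{-\mu}\ge\mu/(1+\mu)$, the probability that a second search takes place and
fails is
\[
 \sum_{j:\,v_j\notin D}e^{-p_{v_j}}(1-e^{-\mu_j})
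 \ge e^{-9}u\,\frac{\lambda-3}{3(1+2\Lambda)}\ge100u .
\]
In that event $[a]\setminus D$ is not covered. Applying Lemma~\ref{ext:continue} to
all other outcomes gives
\[
 \Psi^D(y)\le(1-100u)\Pi_3\le(1-100u)(1+21u)^3\Pi_0\le\Pi_0 .
\]
Together with~\eqref{ext:sum}, this proves~\eqref{ext:goal} in the present case.

\paragraph{Step 3: a type that omits $q$ chosen coupons.}
We may now assume that at most $s$ coupons are tied to any light coupon. For
$j=1,\ldots,q$, let $i_j$ be the least light coupon tied to none of
$i_1,\ldots,i_{j-1}$. At most $(j-1)s$ coupons are excluded, so $i_j$ exists and
$i_j\le(j-1)s+1$. Thus
\begin{equation}\label{ext:chosen}
 p_{i_j}\le P_j,\qquad y(E_{i_l}\setminus E_{i_j})>2\Lambda\quad(l<j).
\end{equation}
By~\eqref{ext:sum}, $\sum_jp_{i_j}<t$. Therefore some type $D$ with $y_D>0$ contains
none of $i_1,\ldots,i_q$. We prove~\eqref{ext:goal} for this type.

Let $O_j$ be the family of types containing at least two of $i_1,\ldots,i_j$, and put
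$o_j=y(O_j)$. Thus $o_0=o_1=0$. Let $\mathcal A_j$ be the event that $O_j$ is vacant
and $i_1,\ldots,i_j$ are covered, so that $\P(\mathcal A_0)=1$. The event
$\mathcal A_{j-1}$ is the disjoint union of $\mathcal A_j$ and
\[
 \mathcal B_j=\mathcal A_{j-1}\cap\{O_j\text{ is occupied}\},\qquad
 \mathcal F_j=\mathcal A_{j-1}\cap\{E_{i_j}\text{ is vacant}\}.
\]
On $\mathcal F_j$ the coupon $i_j\notin D$ is not covered.

For a fixed $j$, the families $W_l=E_{i_l}\setminus O_{j-1}$, $l<j$, are pairwise
disjoint, and
\begin{equation}\label{ext:newoverlap}
 O_j\setminus O_{j-1}=\bigcup_{l<j}(W_l\cap E_{i_j}).
\end{equation}
Examine all of $O_{j-1}$. Then search each $W_l$, beginning with the members of
$E_{i_j}$. By~\eqref{ext:newoverlap}, this inspection decides whether $\mathcal B_j$
occurs. When it does, exactly $j-1$ present types have been found. Similarly,
$\mathcal A_j$ is a union of outcomes of an inspection, each with $j$ present types
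found. Let $m$ be the least index with $o_m>\Lambda$, or let $m=q$ if there is none.
Lemma~\ref{ext:continue} gives
\begin{equation}\label{ext:split}
 \Psi^D(y)\le\sum_{j=1}^m\P(\mathcal B_j)\Pi_j+\P(\mathcal A_m)\Pi_{m+1}.
\end{equation}

\paragraph{Step 4: summation.}
Put $\sigma_j=\P(\mathcal A_j)\Pi_j$. The families $O_j$ and $E_{i_l}\setminus O_j$,
$l\le j$, are pairwise disjoint, so~\eqref{ext:chosen} gives
\begin{equation}\label{ext:sigma}
 \sigma_0=\Pi_0,\qquad \sigma_j\le e^{-o_j}\Pi_0 .
\end{equation}
Fix $j\le m$, and for $l<j$ write $w_l=y(W_l)$ and $d_l=y(W_l\cap E_{i_j})$. Since
$o_{j-1}\le\Lambda$, we have $w_l\ge\lambda-3-\Lambda$ by~\eqref{ext:light} and
$d_l\le w_l-\Lambda$ by~\eqref{ext:chosen}. By independence,
\[
 \P(\mathcal A_{j-1})=e^{-o_{j-1}}\prod_{l<j}(1-e^{-w_l}),\qquad
 \P(\mathcal F_j)=e^{-y(O_{j-1}\cup E_{i_j})}\prod_{l<j}(1-e^{d_l-w_l}).
\]
It follows that $\P(\mathcal F_j)\ge\gamma_je^{-P_j}\P(\mathcal A_{j-1})$, where
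\[
 \gamma_j=\prod_{l<j}\frac{1-e^{d_l-w_l}}{1-e^{-w_l}}
 =\prod_{l<j}\Bigl(1-\frac{e^{d_l}-1}{e^{w_l}-1}\Bigr).
\]
Convexity of the exponential on $[0,w_l-\Lambda]$ shows that
\[
 \frac{e^{d_l}-1}{e^{w_l}-1}
 \le\frac{d_l}{w_l-\Lambda}\cdot\frac{e^{w_l-\Lambda}-1}{e^{w_l}-1}
 \le\frac{2d_l}{\lambda}\,e^{-\Lambda}.
\]
By~\eqref{ext:newoverlap}, $\sum_{l<j}d_l=o_j-o_{j-1}$. Also
$o_m\le o_{m-1}+p_{i_m}\le2\lambda$. Consequently,
\begin{equation}\label{ext:loss}
 \sum_{j=1}^m(1-\gamma_j)\le\frac{2o_m}{\lambda}\,e^{-\Lambda}\le4e^{-\Lambda}.
\end{equation}

We can now estimate the terms of~\eqref{ext:split}. By~\eqref{ext:light}
and~\eqref{ext:sigma},
\begin{align*}
 \P(\mathcal B_j)\Pi_j
 &=\bigl(\P(\mathcal A_{j-1})-\P(\mathcal F_j)\bigr)\Pi_j-\sigma_j
 \le\sigma_{j-1}\frac{1-\gamma_je^{-P_j}}{z_j}-\sigma_j\\
 &\le\sigma_{j-1}-\sigma_j+21u(1-\gamma_j)\Pi_0 .
\end{align*}
The last term of~\eqref{ext:split} equals $\sigma_m$ if $m=q$. If $m<q$, then
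$o_m>\Lambda$, and this term equals
$\sigma_m/z_{m+1}\le\sigma_m+21ue^{-\Lambda}\Pi_0$. The sum telescopes,
and~\eqref{ext:loss} gives
\[
 \Psi^D(y)\le\Pi_0\bigl(1+84ue^{-\Lambda}+21ue^{-\Lambda}\bigr).
\]
By~\eqref{ext:sum}, this proves~\eqref{ext:goal}.
\end{proof}

\subsection{Expected collection time}

Let $g(t)=(1-e^{-t/\rho})^{q-\eps(t/\rho)}$ be the bound in~\eqref{ext:typebound} as
a function of the total mass. It is continuous on $[0,\infty)$.

\begin{lemma}[A delay of one draw]\label{ext:delay}
For every intensity $y$ of total mass $t$,
\begin{equation}\label{ext:convolution}
 1-\Psi(y)\ge e^{-t}+\int_0^te^{v-t}\bigl(1-g(v)\bigr)\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Conditioning on whether $D$ is present shows that
$\partial\Psi/\partial y_D=\Psi^D-\Psi$. For $\eta>0$, consider
\[
 Z(y)=e^{|y|}\Psi(y)-\int_0^{|y|}e^v\bigl(g(v)+\eta\bigr)\,dv
\]
on the compact set of intensities of total mass at most $t$. Its partial derivatives
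are
\[
 \frac{\partial Z}{\partial y_D}=e^{|y|}\bigl(\Psi^D(y)-g(|y|)-\eta\bigr).
\]
If $y\ne0$, Proposition~\ref{ext:type} gives a positive coordinate $y_D$ for which
this derivative is negative. Decreasing that coordinate increases $Z$. Hence the
maximum is $Z(0)=0$. Letting $\eta\to0$ gives $\Psi(y)\le\int_0^te^{v-t}g(v)\,dv$ for
$|y|=t$, which is equivalent to~\eqref{ext:convolution}.
\end{proof}

\begin{lemma}[The tail for fixed $q$]\label{ext:tail}
Let $0<\delta<\log\frac q{q-1}$. There is a number $t_0>q\delta$, depending only on $q$
and $\delta$, such that $\Psi(y)\le(1-e^{\delta-t/q})^q$ whenever $t=|y|\ge t_0$.
\end{lemma}

\begin{proof}
Since $q<\rho\le q+1$, we have $g(v)\le(1-e^{-v/q})^{q-\eps(v/(q+1))}$. Thus
$1-g(v)\ge(q-o(1))e^{-v/q}$ as $v\to\infty$, uniformly in $s$ and $r$. Restricting the
integral in~\eqref{ext:convolution} to $[t/2,t]$ gives
\[
 1-\Psi(y)\ge\Bigl(\frac{q^2}{q-1}-o(1)\Bigr)e^{-t/q}.
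\]
For large $t$ this exceeds $qe^{\delta-t/q}\ge1-(1-e^{\delta-t/q})^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext:lower}]
Let $y$ be any distribution. Apply~\eqref{ext:convolution} to $ty$ and integrate over
$t$. By~\eqref{pre:mean},
\[
 \E T_y\ge1+\int_0^\infty\bigl(1-g(v)\bigr)\,dv
 =1+\rho\int_0^\infty\bigl(1-(1-e^{-\lambda})^{q-\eps(\lambda)}\bigr)\,d\lambda .
\]
Put $\lambda_1=\frac12\log q$ and $\theta=\eps(\lambda_1)\le C_1q^{-c_1/2}$. For
$\lambda\ge\lambda_1$ we have $\eps(\lambda)\le\theta$. For $\lambda\le\lambda_1$ the
power in the integrand is at most $(1-q^{-1/2})^{q-1}$. Hence
\[
 \E T_y\ge1+\rho H_{q-\theta}-\rho\lambda_1(1-q^{-1/2})^{q-1}.
\]
The derivative of $H_v$ is $\sum_{j\ge1}(j+v)^{-2}\le1/v$, so
$\rho(H_q-H_{q-\theta})\le3\theta$. The last term decreases faster than any power of
$q$. This proves the first bound in~\eqref{ext:lowerbounds}. In particular,
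$M(a,b)\ge qH_q+1/2$ for all but finitely many $q$.

Fix one of the remaining values of $q$ and a number $\delta$ as in
Lemma~\ref{ext:tail}. Proposition~\ref{pre:finner} gives $\Psi(ty)\le(1-e^{-t/q})^q$
for every $t$. Using the lemma for $t\ge t_0$, we obtain
\[
 \E T_y\ge qH_q+\int_{t_0}^\infty
 \bigl((1-e^{-t/q})^q-(1-e^{\delta-t/q})^q\bigr)\,dt .
\]
The integral is positive and does not depend on $s$, $r$, or $y$. After decreasing $c$
if necessary, we obtain the second bound.
\end{proof}

\subsection{Components of an optimal support}

\begin{theorem}[Isolated blocks]\label{ext:components}
\leavevmode
\begin{enumerate}
\item Fix $q\ge2$ and $k\ge q+1$. If $r/s$ is sufficiently small, then a distribution
with at least $q-1$ isolated blocks neither maximizes $\Phi_k$ nor minimizes $\E T_y$.
\item For every integer $m\ge2$ there is a $q_0$ with the following property. If
$q\ge q_0$ and $r/s$ is sufficiently small in terms of $q$ and $m$, then every
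minimizer of $\E T_y$ has fewer than $q-m$ isolated blocks.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Give $q-1$ isolated blocks the colors $1,\ldots,q-1$, and give all other types
color $q$. Let $\pi=(\pi_1,\ldots,\pi_q)$ be the color probabilities. The remaining
$s+r$ coupons cannot be covered in one draw. Hence $T_y\ge T^\pi$, where $T^\pi$ is the
first time at which every color has appeared and color $q$ has appeared twice.

Generate the colors by uniform points of $[0,1]$, divided into consecutive intervals of
lengths $\pi_1,\ldots,\pi_q$. If $T^\pi\le k$, then all colors are still represented
after the largest of the $k$ points is removed. Given that the largest point is $v$,
the other $k-1$ are independent and uniform on $[0,v]$. For $k-1\ge q$, the probability
of seeing all $q$ colors in $k-1$ independent draws is at most $S_q(k-1)$, with
equality only for equally likely colors~\cite[Lemma~5.3]{ZS}. The colors are equally
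likely on $[0,v]$ for at most one $v$. Thus
\[
 \P(T^\pi\le k)<S_q(k-1)\quad(k\ge q+1),\qquad \E T^\pi>qH_q+1 ,
\]
where the second inequality also uses $T^\pi\ge q+1$. The probability is continuous in
$\pi$, and the expectation is lower semicontinuous. By compactness, both inequalities
hold with a margin independent of $\pi$, $s$, and $r$. For small $r/s$,
Theorem~\ref{ext:upper} gives a better distribution.

(ii) Suppose that $q>m$ and that $y$ has at least $q-m$ isolated blocks. Set aside $q-m$
of them. The other types of the support have some total mass $\sigma$ and lie in the
remaining $ms+r$ coupons. In the Poisson model, the blocks and this remainder are
covered independently. Fix $\delta$ with
\[
 \frac1m<\delta<\log\frac m{m-1},
\]
and take $t_0$ from Lemma~\ref{ext:tail} with $m$ in place of $q$. Write
$L(t,n)=n\log(1-e^{-t/n})$.

If $\sigma t\ge t_0$, the remainder is covered with probability at most
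$(1-e^{-(\sigma t/m-\delta)})^m$. Jensen's inequality applied to all $q$ factors gives
\begin{equation}\label{ext:blocks}
 \log\Psi(ty)\le L(t-m\delta,q).
\end{equation}
If $\sigma t<t_0$, the remainder is covered with probability at most $1-e^{-t_0}$, so
\[
 \log\Psi(ty)\le L(t,q-m)+\log(1-e^{-t_0}).
\]
Both partial derivatives of $L(t,n)$ depend only on $t/n$ and tend to zero as
$t/n\to\infty$. Hence there is a number $\lambda_2$, depending only on $m$, such
that~\eqref{ext:blocks} holds in the second case as well when $t\ge\lambda_2q$. For
$t<\lambda_2q$, Proposition~\ref{pre:finner} gives $\Psi(ty)\le(1-e^{-\lambda_2})^q$.
By~\eqref{pre:mean},
\[
 \E T_y\ge qH_q+m\delta-\lambda_2q(1-e^{-\lambda_2})^q .
\]
Since $m\delta>1$, the right-hand side exceeds $qH_q+1$ for large $q$. It does not
depend on $s$ or $r$, so Theorem~\ref{ext:upper} shows that $y$ is not a minimizer when
$r/s$ is small.
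\end{proof}

\section{Further questions}

We conjecture that the construction with colors and levels is optimal in the limit for
every $q$ and every horizon, that is,
\[
 \alpha_{\max}(a,a-s,k)\le S_q(k-1)\qquad\text{whenever }a>qs\text{ and }k\ge1 .
\]
This would give $\eps_q=0$ in~\eqref{intro:jump}. Theorem~\ref{mis:main} proves it for
$q=2$. The first open case is $q=3$, $k=4$: is it true that four independent,
identically distributed sets, each containing less than a third of the coupons, cover
them all with probability at most $2/9$?

By Theorem~\ref{all:main}, the difference $M(a,b)-\rho H_\rho$ is nonnegative and
bounded. What is its supremum? Theorem~\ref{ext:components} requires $s$ to be large,
so it does not settle the case $(a,b)=(7,4)$ raised in~\cite[Section~8]{ZS}. What is the
least $s$ for which no distribution with an isolated block minimizes the expected time
to collect $2s+1$ coupons?

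\end{document}
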